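# The generic copointed Hopf algebras over $S_3$ are all twist equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vay showed that the generic liftings of the Fomin–Kirillov algebra $\mathcal{FK}_3$ over $k^{S_3}$, an infinite family of non-isomorphic Hopf algebras, all have the same Green ring. He left open whether their module categories are monoidally equivalent. We prove that they are, using explicit equivalences built from the Fourier transform on $\mathbb Z/3$. Hence the non-semisimple finite-dimensional Hopf algebras with coradical $k^{S_3}$ form exactly three twist classes. We also classify the indecomposable modules over the sub-generic lifting, which is the only other tame member of the family.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero, $\zeta\in k$ is a primitive cube root of unity, and modules are finite-dimensional. Coordinates in $k^3$ are indexed by $\mathbb Z/3$. We realize $G=S_3$ as the group of maps $g(j)=\epsilon j+c$ of $\mathbb Z/3$, where $\epsilon=\operatorname{sgn}g$. The transpositions are $t_i(j)=-i-j$, and $gt_ig^{-1}=t_{g(i)}$.

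For $a\in k^3$, the Hopf algebra $A_a$ is generated by the Hopf algebra of functions $k^G=\bigoplus_g k\delta_g$ and elements $x_0,x_1,x_2$, with relations
$$x_i\delta_g=\delta_{t_ig}x_i,\qquad x_i^2=\sum_g(a_i-a_{g^{-1}(i)})\delta_g,\qquad \sum_i x_ix_{i+1}=\sum_i x_ix_{i-1}=0\tag{1}$$
and coproduct
$$\Delta(x_i)=x_i\otimes1+\sum_g\operatorname{sgn}(g)\,\delta_g\otimes x_{g^{-1}(i)}.$$
The *type* of $a$ is *generic*, *sub-generic* or *constant* according as its coordinates take three, two or one distinct values.

### Previous results

Andruskiewitsch and Vay [AV1] proved that the $A_a$ are all the non-semisimple finite-dimensional Hopf algebras with coradical $k^G$. Each space $\delta_hA_a\delta_g$ has dimension 2, so $\dim A_a=72$. Moreover, $A_a\cong A_b$ if and only if $b$ arises from $a$ by permuting the coordinates, multiplying by a nonzero scalar and adding a constant vector. (They normalize $\sum a_i=0$.) So there are infinitely many generic isomorphism classes, and one class of each other type.

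In [AV2] they proved that the three types have 2, 3 and 6 simple modules respectively, and that all the $A_a$ are cocycle deformations of each other.

For generic $a$, Vay [V, Theorems 1.1 and 1.2] classified the indecomposable modules and gave a presentation of the Green ring. This ring is commutative and independent of $a$. He writes that this "does not necessarily imply that the representation categories are monoidally equivalent but we were not able to see whether or not they are". I know of no later work on this question; [GR] studies pointed relatives of these algebras.

### New results

The first theorem answers Vay's question: the tensor category itself is independent of the generic parameter.

**Theorem 1.** *For $a,b\in k^3$ the following are equivalent.*

1. *$a$ and $b$ have the same type.*
2. *$\operatorname{Rep}A_a$ and $\operatorname{Rep}A_b$ are equivalent as $k$-linear monoidal categories.*
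3. *$A_b$ is isomorphic to a Drinfeld twist of $A_a$.*
4. *The Green rings are isomorphic by a map that matches the classes of indecomposable modules.*
5. *$A_a$ and $A_b$ are Morita equivalent as algebras.*

Thus every generic $A_a$ is a twist of the single Hopf algebra $A_{(0,1,-1)}$, which is defined over $\mathbb Q$. Together with [AV2], this gives infinitely many non-isomorphic Hopf algebras that share both their tensor category of modules and their tensor category of comodules.

The equivalences come from the next theorem. For $w\in k^3$ put $\widehat w_i=\sum_j\zeta^{-ij}w_j$. Powers of vectors are taken coordinatewise.

**Theorem 2.** *Let $m\in k^3$ and $n=\widehat m$. Suppose that all $m_i$ and $n_i$ are nonzero, and that neither $m^3$ nor $n^3$ is constant. Then there is a monoidal equivalence*
$$\operatorname{Rep}A_{m^{-3}}\simeq\operatorname{Rep}A_{n^{-3}}.$$

The last theorem extends Vay's classification of indecomposables. Consider the quiver with vertex set $\mathbb Z/3$ and arrows $j\to j\pm1$. Let $X$ be the sum of the three raising arrows and $Y$ the sum of the three lowering arrows. Let $\Lambda$ be the path algebra modulo
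$$XY=YX=X^3+Y^3=0.$$

**Theorem 3.** *For sub-generic $a$, the algebra $A_a$ is Morita equivalent to $\Lambda$. It is tame of non-polynomial growth, and its indecomposable modules are those listed in §6. The Green ring of $A_a$ is commutative if and only if $a$ is generic.*

For constant $a$ the algebra is wild, since it maps onto the path algebra of the bipartite quiver $K_{3,3}$. So the indecomposables are now known in all tame cases. I do not give a presentation of the sub-generic Green ring.

### Method and credit

We construct a bimodule category over $\operatorname{Rep}A_a$ and $\operatorname{Rep}A_b$ that is free of rank one on each side. Its underlying algebra $W$ is modelled on a Heisenberg double. Deformed Fomin–Kirillov algebras were used to build module categories in [GM] and were related to Clifford algebras in [HV]. The Fourier transform is suggested by the nontrivial element of the Brauer–Picard group of $S_3$-graded vector spaces [NR]. No computer calculation is needed, and Theorems 1 and 2 do not depend on [V].

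## 2. An algebra with two commuting actions

In $A_a$ put $x=\sum_ix_i$ and $\chi=\sum_g\operatorname{sgn}(g)\delta_g$. The definitions give
$$\chi^2=1,\quad \chi x=-x\chi,\quad x^2=0,\quad x_i\delta_g=\delta_{t_ig}\,x\,\delta_g,\quad \Delta\chi=\chi\otimes\chi,\quad \Delta x=x\otimes1+\chi\otimes x.\tag{2}$$
For a module $M$ we write $M_g=\delta_gM$.

Let $K_a$ be the algebra generated by orthogonal idempotents $e_0,e_1,e_2$ with sum 1 and elements $z_0,z_1,z_2$, subject to
$$z_ie_j=e_{-i-j}z_i,\qquad z_i^2=a_i,\qquad \sum_iz_iz_{i+1}=\sum_iz_iz_{i-1}=0.$$
The quadratic parts of the relations among the $z_i$ define $\mathcal{FK}_3$, which has dimension 12 (see [AV1]). Hence $\dim K_a\le36$.

Put $z=\sum_iz_i$ and $\kappa=\sum_j\zeta^je_j$. These two elements generate $K_a$, because the $e_j$ are polynomials in $\kappa$ and $z_i=\sum_je_{-i-j}ze_j$.

For $a,b\in k^3$ and $d\in k$, let $W=W(a,b,d)$ be generated by $K_a$, by $K_b$ (whose elements we write with primes), and by an element $\sigma$, subject to the following relations.

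- **(W1)** $\sigma^2=1$, and $\sigma$ commutes with $\kappa,\kappa'$ and anticommutes with $z,z'$.
- **(W2)** $z\kappa'=\kappa'z$ and $z'\kappa=\kappa z'$.
- **(W3)** $\kappa\kappa'=\theta\kappa'\kappa$, where $\theta=\zeta\frac{1+\sigma}2+\zeta^{-1}\frac{1-\sigma}2$.
- **(W4)** $zz'+z'z=d$.

**Lemma 4.** $\dim W\le72\cdot36$.

*Proof.* Write $K_a,K_b$ also for their images in $W$. The subalgebra $R$ generated by $z,\kappa,\sigma$ equals $K_a+K_a\sigma$, so $\dim R\le72$. The relations give $\kappa'r\in R\kappa'$ and $z'r\in Rz'+R$ for $r=z,\kappa,\sigma$, and hence for all $r\in R$. So $RK_b$ is a left ideal containing 1, and $W=RK_b$. ∎

For an $A_a$-module $M$ and a $W$-module $N$, let $M\triangleright N$ be the space $M\otimes N$ with the operators
$$\begin{gathered}e_j\mapsto\sum_g\delta_g\otimes e_{g^{-1}(j)},\qquad z_i\mapsto x_i\otimes1+\sum_g\operatorname{sgn}(g)\,\delta_g\otimes z_{g^{-1}(i)},\\ e'_j\mapsto1\otimes e'_j,\qquad z_i'\mapsto\chi\otimes z'_i,\qquad\sigma\mapsto\chi\otimes\sigma.\end{gathered}\tag{3}$$
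In particular, $z$ acts as $x\otimes1+\chi\otimes z$. For an $A_b$-module $M'$, define $M'\triangleright'N$ on $M'\otimes N$ by the same formulas with primed and unprimed letters exchanged.

**Lemma 5.** *Each of $\triangleright$ and $\triangleright'$ makes $\operatorname{Rep}W$ a left module category, over $\operatorname{Rep}A_a$ and $\operatorname{Rep}A_b$ respectively. The assignment $M\mapsto(M\triangleright-)$ lifts to a monoidal functor*
$$\operatorname{Rep}A_a\longrightarrow\operatorname{End}_{\operatorname{Rep}A_b}(\operatorname{Rep}W).$$

*Proof. The relations of $K_a$ and $K_b$.* Write the operator $z_i$ in (3) as $x_i+Z_i$, where $x_i$ stands for $x_i\otimes1$. The idempotent $e_j$ projects onto the sum of the spaces $M_g\otimes e_lN$ with $g(l)=j$. The operator $x_i$ changes $(g,l)$ to $(t_ig,l)$, and $Z_i$ changes it to $(g,t_{g^{-1}(i)}(l))$. Both change $g(l)$ to $t_ig(l)$, which proves the first relation.

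From $x_i\delta_g=\delta_{t_ig}x_i$ we get $x_iZ_l=-Z_{-i-l}x_i$. Hence on $M_g\otimes N$,
$$(x_i+Z_i)^2=x_i^2+Z_i^2=(a_i-a_{g^{-1}(i)})+a_{g^{-1}(i)}=a_i.$$
For $h=\pm1$ we have $x_iZ_{i+h}=-Z_{i-h}x_i$, so the mixed terms in $\sum_i(x_i+Z_i)(x_{i+h}+Z_{i+h})$ cancel. The sum $\sum_ix_ix_{i+h}$ is zero. On $M_g\otimes N$, the sum $\sum_iZ_iZ_{i+h}$ is $1\otimes\sum_iz_iz_{i+\operatorname{sgn}(g)h}=0$. The relations of $K_b$ hold because $\chi^2=1$.

*The cross relations.* Let $g(j)=\epsilon j+c$. On $M_g\otimes N$, the element $\kappa$ acts as $1\otimes\zeta^c\kappa^\epsilon$ and $\sigma$ acts as $1\otimes\epsilon\sigma$. Together with $\chi x=-x\chi$, this gives (W1) and (W2).

On the part of $N$ where $\sigma=\eta\in\{\pm1\}$, we have $\kappa^\epsilon\kappa'=\zeta^{\epsilon\eta}\kappa'\kappa^\epsilon$. This gives (W3). Finally, $zz'+z'z$ acts as
$$(x\chi+\chi x)\otimes z'+1\otimes(zz'+z'z)=d.$$

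So $M\triangleright N$ is a $W$-module. The same proof applies to $\triangleright'$, using $\kappa\kappa'^\epsilon=\zeta^{\epsilon\eta}\kappa'^\epsilon\kappa$.

*Associativity.* By (2), and because $G$-degrees multiply in tensor products, the generators $z,e_j,z',e'_j,\sigma$ act identically on $(M_1\otimes M_2)\triangleright N$ and $M_1\triangleright(M_2\triangleright N)$. The trivial module acts as the identity. The same holds for $\triangleright'$. So both are module category structures, with the associativity constraints of vector spaces.

*Commutation.* Let $|v|\in\{0,1\}$ be the parity defined by $\chi$, and put
$$\tau:M\triangleright(M'\triangleright'N)\to M'\triangleright'(M\triangleright N),\qquad v\otimes v'\otimes y\mapsto(-1)^{|v||v'|}\,v'\otimes v\otimes y.$$
This map commutes with $e_j,e_j',\sigma$. The remaining generators act as follows.

| | source | target |
|---|---|---|
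| $z$ | $x\otimes1\otimes1+\chi\otimes\chi\otimes z$ | $\chi\otimes x\otimes1+\chi\otimes\chi\otimes z$ |
| $z'$ | $\chi\otimes x\otimes1+\chi\otimes\chi\otimes z'$ | $x\otimes1\otimes1+\chi\otimes\chi\otimes z'$ |

Since $x$ is odd, $\tau$ intertwines these operators too. So $\tau$ is a natural isomorphism of $W$-modules.

The sign is multiplicative under tensor products in $M'$, which makes $(M\triangleright-,\tau)$ a module functor. It is also multiplicative in $M$, which makes the assignment monoidal. ∎

## 3. A six-dimensional module

For $w\in k^3$ put
$$w_i^\#=w_i^2-w_{i+1}w_{i-1},\qquad D(w)=w_0^3+w_1^3+w_2^3-3w_0w_1w_2=\widehat w_0\widehat w_1\widehat w_2.$$
Expanding gives the identities
$$(w^\#)^\#_i=D(w)\,w_i,\qquad (w_i^\#)^3-(w_l^\#)^3=D(w)(w_i^3-w_l^3),\tag{4}$$
$$\widehat w_{i+1}\widehat w_{i-1}=\sum_j\zeta^{ij}w_j^\#,\qquad(\widehat w)^\#_i=3\sum_j\zeta^{ij}w_{j+1}w_{j-1}.\tag{5}$$
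For the second identity in (4), note that
$$D(w)w_i^3-(w_i^\#)^3=w_0^3w_1^3+w_0^3w_2^3+w_1^3w_2^3-3(w_0w_1w_2)^2$$
does not depend on $i$.

**Lemma 6.** *Let $w\in(k^\times)^3$ and $p,q\in k^\times$. On a space $S$ with basis $s_j^\pm$ ($j\in\mathbb Z/3$), let $e_j$ be the projection onto $\langle s_j^+,s_j^-\rangle$, and set*
$$z_is_j^+=\frac p{w_i}\,s^-_{-i-j},\qquad z_is_j^-=\frac{q\,w_i^\#}{w_i}\,s^+_{-i-j},\qquad\sigma s_j^\pm=\pm s_j^\pm.$$
*Then $S$ is a $K_c$-module, where $c_i=pq\,(1-w_0w_1w_2\,w_i^{-3})$.*

*If moreover $D(w)\ne0$ and $w^3$ is not constant, then $\sigma$ lies in the unital algebra generated by the operators $z_iz_l$, and $K_c\to\operatorname{End}S$ is surjective.*

*Proof.* The relation with the idempotents is clear. We have
$$z_iz_ls_j^+=\frac{pq\,w_i^\#}{w_iw_l}\,s^+_{j+l-i},\qquad z_iz_ls_j^-=\frac{pq\,w_l^\#}{w_iw_l}\,s^-_{j+l-i}.\tag{6}$$
So $z_i^2=c_i$. The three-term relations follow because, for $h=\pm1$,
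$$\sum_i\frac{w_i^\#}{w_iw_{i+h}}=\sum_i\Big(\frac{w_i}{w_{i+h}}-\frac{w_{i-h}}{w_i}\Big)=0.$$

Under the extra hypotheses, (4) provides $i,l$ with $(w_i^\#)^3\ne(w_l^\#)^3$. By (6), $(z_iz_l)^3$ then acts by different scalars on the two eigenspaces of $\sigma$. This proves the claim about $\sigma$.

The image of $K_c$ therefore contains the projections onto all six basis lines. Cutting the $z_i$ by these projections gives all the matrix units $s_j^+\mapsto s_l^-$. Some $w_i^\#$ is nonzero, and for that $i$ we also get the matrix units $s_j^-\mapsto s^+_{-i-j}$ for all $j$. Together these generate $\operatorname{End}S$. ∎

Now let $m$ and $n=\widehat m$ be as in Theorem 2. Put
$$d=D(m)=n_0n_1n_2,\qquad a_i=1-m_0m_1m_2\,m_i^{-3},\qquad b_i=\frac{d^2}{27}\big(1-d\,n_i^{-3}\big).\tag{7}$$
Then $A_a\cong A_{m^{-3}}$ and $A_b\cong A_{n^{-3}}$. Also $d\neq0$ and $D(n)=27m_0m_1m_2\ne0$, so both $m$ and $n$ satisfy all the hypotheses of Lemma 6.

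**Proposition 7.** *There is a six-dimensional $W(a,b,d)$-module $S$ with two bases. In the first, $K_a$ and $\sigma$ act as in Lemma 6 with $(w,p,q)=(m,1,1)$. In the second, $K_b$ and $\sigma$ act as in Lemma 6 with $(w,p,q)=(n,d/3,d/9)$.*

*Proof.* Let $S$, with basis $s_j^\pm$, be the module of Lemma 6 for $(m,1,1)$. Put $u_j=m_j^\#$ and $v_j=-u_{j+1}u_{j-1}$. Define
$$\kappa's_j^\pm=s^\pm_{j\pm1},\qquad z's_j^+=u_js_j^-,\qquad z's_j^-=v_js_j^+.$$
Relations (W1), (W2) and (W3) are immediate.

For (W4), let $i+j+l=0$. The coefficient of $s_l^+$ in $(zz'+z'z)s_j^+$, and the coefficient of $s_j^-$ in $(zz'+z'z)s_l^-$, both equal
$$\frac{u_iu_j+v_l}{m_i}.$$
If $j\ne l$, then $i,j,l$ are distinct and this is zero. If $j=l$, then $i=j$ and this is $u_i^\#/m_i$, which equals $d$ by (4). So (W4) holds.

It remains to see that $z'$ and $\kappa'$ define the stated $K_b$-module. Put
$$f_j^+=\sum_r\zeta^{-jr}s_r^+,\qquad f_j^-=\sum_r\zeta^{jr}s_r^-.$$
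Then $\kappa'f_j^\pm=\zeta^jf_j^\pm$ and $\sigma f_j^\pm=\pm f_j^\pm$. Fourier inversion gives
$$z'f_j^+=\sum_iP_i\,f^-_{-i-j},\qquad z'f_j^-=\sum_iQ_i\,f^+_{-i-j},$$
where $P_i=\frac13\sum_r\zeta^{ir}u_r$ and $Q_i=\frac13\sum_r\zeta^{-ir}v_r$.

The first identity of (5), applied to $m$, gives $3P_i=\widehat u_{-i}=n_{i+1}n_{i-1}=d/n_i$. The second, applied to $u$, gives
$$Q_i=-\frac19(\widehat u)^\#_{-i}=-\frac19\Big(\frac{d^2}{n_i^2}-\frac{d^2}{n_{i+1}n_{i-1}}\Big)=\frac d9\cdot\frac{n_i^\#}{n_i}.$$
These are the formulas of Lemma 6 for $(n,d/3,d/9)$, and the corresponding parameter is $b$. ∎

## 4. Proof of Theorem 2

Keep the notation (7), and put $W=W(a,b,d)$. Formula (3) with $N=S$ defines an algebra homomorphism
$$\Phi:W\to A_a\otimes\operatorname{End}S,$$
as one sees by taking $M$ to be the regular module in Lemma 5.

**$\Phi$ is an isomorphism.** Its image contains $\Phi(z_i'z_l')=1\otimes z_i'z_l'$, so it contains $1\otimes\sigma$ by Lemma 6. Since $\Phi(\sigma)=\chi\otimes\sigma$, it contains $\chi\otimes1$, and therefore all $1\otimes z'_i$. It also contains all $1\otimes e_j'$. By Lemma 6 again, it contains $1\otimes\operatorname{End}S$.

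Hence the image is $A'\otimes\operatorname{End}S$ for some subalgebra $A'\subseteq A_a$ containing $\chi$. From $\Phi(z)=x\otimes1+\chi\otimes z$ we get $x\in A'$. From $\Phi(e_j)(1\otimes e_l)$ we get
$$\sum_{g:\,g(l)=j}\delta_g\in A'.$$
These functions separate the points of $G$, so $k^G\subseteq A'$. By (2), every $x_i$ then lies in $A'$. So $\Phi$ is surjective. Its target has dimension $72\cdot36$, so it is bijective by Lemma 4.

**The equivalence.** The functor
$$E:\operatorname{Rep}A_a\to\operatorname{Rep}W,\qquad M\mapsto M\triangleright S,$$
is the standard Morita equivalence $M\mapsto M\otimes S$ followed by restriction along $\Phi$. So $E$ is an equivalence. The same argument with primes exchanged shows that
$$E':\operatorname{Rep}A_b\to\operatorname{Rep}W,\qquad M'\mapsto M'\triangleright'S,$$
is an equivalence. It is an equivalence of left module categories over $\mathcal D=\operatorname{Rep}A_b$.

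Lemma 5 now gives monoidal functors
$$\operatorname{Rep}A_a\to\operatorname{End}_{\mathcal D}(\operatorname{Rep}W)\simeq\operatorname{End}_{\mathcal D}(\mathcal D)\simeq\mathcal D^{\mathrm{rev}}.$$
The last one is evaluation at the unit object, and $\mathcal D^{\mathrm{rev}}$ is $\mathcal D$ with the reversed tensor product. The underlying functor of the composite is $E'^{-1}E$, so the composite is a monoidal equivalence.

Finally, $\mathcal D^{\mathrm{rev}}=\operatorname{Rep}A_b^{\mathrm{cop}}$, and the antipode gives $A_b^{\mathrm{cop}}\cong A_b^{\mathrm{op}}$. The relations (1) are stable under reversing products, so the identity on generators is a Hopf algebra isomorphism $A_b^{\mathrm{op}}\cong A_b$. Thus $\mathcal D^{\mathrm{rev}}\simeq\mathcal D$. ∎

## 5. Proof of Theorem 1

Every generic $A_a$ is isomorphic to $A_{(0,1,r)}$ for some $r\ne0,1$.

**Lemma 8.** *Fix $r\ne0,1$. For all but finitely many $s\in k$, the categories $\operatorname{Rep}A_{(0,1,r)}$ and $\operatorname{Rep}A_{(0,1,s)}$ are monoidally equivalent.*

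*Proof.* For $s\in k$ put
$$F_s(w)=(s-1)w_1^3w_2^3-s\,w_0^3w_2^3+w_0^3w_1^3.$$
If all $w_i\neq0$ and $w_0^3\ne w_1^3$, then $F_s(w)=0$ exactly when $s$ equals
$$\varrho(w):=\frac{w_2^{-3}-w_0^{-3}}{w_1^{-3}-w_0^{-3}}.$$
In that case $A_{w^{-3}}\cong A_{(0,1,s)}$.

The sextic $F_r$ is irreducible. Indeed, no $w_i$ divides it, and in the Laurent polynomial ring it is a unit times
$$(r-1)w_0^{-3}-rw_1^{-3}+w_2^{-3},$$
which is a smooth cubic in the variables $w_i^{-1}$.

Let $C\subset\mathbb P^2$ be the part of the curve $F_r(m)=0$ on which all $m_i$ and $\widehat m_i$ are nonzero, $m_0^3\ne m_1^3$, and $\widehat m_0^3\ne\widehat m_1^3$. We have removed the intersections with finitely many lines, so $C$ is a nonempty irreducible curve. By Theorem 2, for every $m\in C$ there is a monoidal equivalence
$$\operatorname{Rep}A_{(0,1,r)}\simeq\operatorname{Rep}A_{(0,1,\varrho(\widehat m))}.$$
A nonconstant regular function on an irreducible curve omits only finitely many values. So it suffices to show that $m\mapsto\varrho(\widehat m)$ is not constant on $C$.

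Suppose it has the constant value $s$. Then $F_r(m)$ divides $F_s(\widehat m)$. The polynomial $F_r$ vanishes to order three at $m=(1,0,0)$, so the gradient of $m\mapsto F_s(\widehat m)$ vanishes there. The Fourier transform is invertible and sends $(1,0,0)$ to $(1,1,1)$. Hence the gradient of $F_s$ vanishes at $(1,1,1)$. But
$$\frac{\partial F_s}{\partial w_2}(1,1,1)=3(s-1)-3s=-3,$$
a contradiction. ∎

Given $r,r'\ne0,1$, Lemma 8 provides one value $s$ that works for both. So $\operatorname{Rep}A_{(0,1,r)}\simeq\operatorname{Rep}A_{(0,1,r')}$, by a composite of two equivalences from Theorem 2. Each non-generic type is a single isomorphism class. This proves (1)⇒(2).

Two finite-dimensional Hopf algebras have monoidally equivalent module categories if and only if one is isomorphic to a twist of the other [NS, Theorem 2.2]. This is (2)⇔(3).

Clearly (2) implies (4) and (5). Counting simple modules gives (5)⇒(1).

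An isomorphism as in (4) matches the invertible modules, which are the one-dimensional ones. A one-dimensional module is concentrated in some degree $g$, with all $x_i$ acting as zero. By (1), such a module $k_g$ exists exactly when $g$ fixes $a$. The three types therefore have 1, 2 and 6 of them, which gives (4)⇒(1). ∎

## 6. Proof of Theorem 3

### The basic algebra

We may take $a=(1,0,0)$. Regard $A_a$ as a linear category with objects $g\in G$ and morphism spaces $\delta_hA_a\delta_g$. Let $c_j\in G$ be the translation $i\mapsto i+j$. The category is generated by the morphisms
$$U_{lj}=x_{l-j}\delta_{c_j}:c_j\to t_l,\qquad V_{jl}=x_{l-j}\delta_{t_l}:t_l\to c_j.$$
The square relations in (1) say that
$$U_{lj}V_{jl}=(a_{l-j}-a_{l+j})\operatorname{id},\qquad V_{jl}U_{lj}=(a_{l-j}-a_{l+j})\operatorname{id}.\tag{8}$$
The scalar is $0$ if $l=0$ or $j=0$. It is $1$ if $l=j\ne0$, and $-1$ if $l=-j\ne0$. The relation $x^2=0$ says that the $3\times3$ matrices $U,V$ satisfy $UV=0$ and $VU=0$.

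Identify the objects $c_1,c_2,t_1,t_2$ by means of the isomorphisms $U_{11},U_{12},U_{21}$. We obtain a Morita equivalent algebra $B$ with three vertices $0=c_0$, $1=t_0$ and $2=c_1$. Its dimension is $9\cdot2=18$. By (8), the matrices become
$$U=\begin{pmatrix}\alpha&\bar\beta&U_{02}\\ \bar\gamma&1&1\\ U_{20}&1&y\end{pmatrix},\qquad V=\begin{pmatrix}\bar\alpha&\gamma&V_{02}\\ \beta&1&-1\\ V_{20}&-1&y^{-1}\end{pmatrix}.$$
Here $\alpha:0\to1$, $\beta:1\to2$, $\gamma:2\to0$, and the barred arrows go the opposite way. By (8), each arrow composes to zero with its bar in both orders.

The vanishing of $(UV)_{01}$, $(UV)_{10}$, $(VU)_{01}$, $(VU)_{10}$ and $(UV)_{21}$ gives, in that order,
$$U_{02}=\bar\beta+\alpha\gamma,\quad V_{20}=-\beta-\bar\gamma\bar\alpha,\quad V_{02}=-\gamma-\bar\alpha\bar\beta,\quad U_{20}=\bar\gamma+\beta\alpha,\quad y=1+\beta\alpha\gamma.$$
Since $B$ is finite-dimensional, $y^{-1}$ is a polynomial in $y$. So the vertices and the six arrows generate $B$.

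By (8), the products $U_{02}V_{20}$, $V_{20}U_{02}$ and $V_{02}U_{20}$ vanish. These relations now read
$$\alpha\gamma\beta+\bar\beta\bar\gamma\bar\alpha=0,\qquad\beta\alpha\gamma+\bar\gamma\bar\alpha\bar\beta=0,\qquad\gamma\beta\alpha+\bar\alpha\bar\beta\bar\gamma=0.$$
So $X=\alpha+\beta+\gamma$ and $Y=\bar\alpha+\bar\beta+\bar\gamma$ define a surjection $\Lambda\to B$. The algebra $\Lambda$ is spanned by $1,X,X^2,X^3,Y,Y^2$ times the three vertex idempotents. Hence $\dim\Lambda\le18$, and $\Lambda\cong B$.

### The indecomposable modules

The algebra $\Lambda$ is self-injective, being Morita equivalent to a finite-dimensional Hopf algebra. Its non-projective indecomposable modules are therefore the indecomposable modules over $\Lambda/\operatorname{soc}\Lambda$. This quotient is the string algebra with relations $XY=YX=X^3=Y^3=0$.

A string algebra is tame, and its indecomposables are exactly the string and band modules [BR]. Here, up to inversion, every string uses only raising arrows and inverses of lowering arrows. This gives the following complete list without repetitions.

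1. **Projectives.** There are three, one for each vertex.

2. **Strings.** Choose $j\in\mathbb Z/3$ and a possibly empty word $w_1\cdots w_\ell$ in $X,Y$ with no three consecutive equal letters. The module has basis $v_0,\dots,v_\ell$, with $v_i$ at vertex $j+i$. Set $Xv_{i-1}=v_i$ if $w_i=X$, and $Yv_i=v_{i-1}$ if $w_i=Y$. All other actions of $X$ and $Y$ on basis vectors are zero.

3. **Bands.** Choose a word of positive length divisible by 3, with no three cyclically consecutive equal letters. Require that it is not a proper power of a word of length divisible by 3. Take one such word in each class under rotation by multiples of 3. Use the previous rule cyclically with $j=0$, replacing each basis vector by $k^r$ for some $r\ge1$. All the maps are identities except the last, which is a Jordan block with nonzero eigenvalue.

For a prime $p$, concatenate $p$ blocks, each $XXY$ or $XYY$, not all equal. This gives $(2^p-2)/p$ distinct one-parameter families of $\Lambda$-modules of dimension $3p$. So the growth is not polynomial.

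### Commutativity of the Green ring

For generic $a$ the Green ring is commutative by [V]. For constant $a$ it is not, because $k_g\otimes k_h\cong k_{gh}$ for all $g,h\in G$.

For $a=(1,0,0)$, let $T=k_{t_0}$, and let $N$ be the $A_a$-module given by the string $XX$ starting at vertex $0$. On $N$, the element $x_1\delta_{c_0}=\bar\gamma$ acts as zero, while $x_2\delta_{c_0}=\bar\gamma+\beta\alpha$ does not.

Identify $T\otimes N\otimes T$ with $N$ as a vector space. By the coproduct formulas, $x_1\delta_{c_0}$ acts on it as $-x_2\delta_{c_0}$ acts on $N$, so its action is nonzero. Thus $T\otimes N\otimes T\not\cong N$. Since $T\otimes T$ is trivial, $T\otimes N\not\cong N\otimes T$. ∎

## 7. A correction to the generic presentation

One relation in the arXiv version of [V] needs correcting. Nothing above depends on it, and we use the notation of [V] in this section. Relation (Rel.7) is printed as $\mu_{k,\mathbf t}\,\omega=k\lambda\rho+\mu_{k,\mathbf t}$. It should be
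$$\mu_{k,\mathbf t}\,\omega=\lambda\mu_{k,\mathbf t}+k\lambda\rho-2k\rho.$$

Indeed, [V] shows that $M=M_k(\varepsilon,\mathbf t)$ has projective cover $kP_L$ with kernel $M_k(L,\mathbf t)$, and that $M\otimes P_\varepsilon\cong kP_\varepsilon\oplus5kP_L$. Tensoring $0\to\Omega(\varepsilon)\to P_\varepsilon\to\varepsilon\to0$ with $M$ therefore gives
$$M\otimes\Omega(\varepsilon)\cong M_k(L,\mathbf t)\oplus kP_\varepsilon\oplus4kP_L.$$
Now substitute $[M_k(L,\mathbf t)]=\lambda\mu_{k,\mathbf t}-2k\rho$ and $[P_\varepsilon]=\lambda\rho-4\rho$, both from [V].
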